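\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathrm N}\newcommand{\ue}{\mathrm e}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}\newcommand{\fS}{\mathfrak S}
\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Gal}{Gal}
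\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Lang--Trotter conjecture for CM curves and surfaces]{Lang--Trotter Conjecture for CM Elliptic Curves and CM Abelian Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi_{A,r}(x)$ count the primes up to $x$ at which an abelian variety $A$ has Frobenius trace $r\neq0$. For CM elliptic curves, Wan and Xi obtained an upper bound of the order predicted by Lang and Trotter, and an asymptotic formula under the Hardy--Littlewood conjecture. We prove three results.
\begin{itemize}
\item Under GRH for Hecke $L$-functions, the Lang--Trotter formula for a CM elliptic curve holds for all but $O(R^{1/2+\eps}\log^2x)$ traces $|r|\leqslant R$, where $R\leqslant x^{1/2-\eps}$. In particular, it holds for almost all $|r|\leqslant(\log x)^{4+\eps}$.
\item For a CM abelian surface not geometrically isogenous to a square, with its endomorphisms defined over the base field, $\pi_{A,r}(x)\ll\sqrt x$ unconditionally. Under GRH there is a matching asymptotic formula outside an exceptional set of the same size as above. Thus the order $\sqrt x$ replaces the familiar $\sqrt x/\log x$. Every order $\sqrt x(\log x)^{n-2}$ occurs in this sense in some dimension.
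\item For surfaces, the Galois image does not decide which traces occur. We give an explicit example.
\end{itemize}
We do not obtain an asymptotic formula for any individual fixed $r$.
\end{abstract}

\maketitle

\section*{Notation}

\begin{itemize}
\item $\ue(t)=\exp(2\pi it)$, and $\|\cdot\|$ is the maximum norm.
\item $K$ is a CM field of degree $2n$ with maximal real subfield $F$. We write $\Tr=\Tr_{K/F}$, and $\chi_K$ for the quadratic character of $K/F$.
\item We fix $n$ pairwise non-conjugate embeddings $\alpha\mapsto\alpha_j$, so that $K\subset\C^n$ and $F\subset\R^n$. Then $\gamma\cdot\rho=\Tr_{F/\Q}(\gamma\rho)$ for $\gamma,\rho\in F$.
\item $\N$ is the absolute norm of an ideal, and $\N z=\prod_j|z_j|^2$ for $z\in\C^n$.
\item $\alpha^\Phi=\prod_{\tau\in\Phi}\tau(\alpha)$ for a CM type $\Phi$ of $K$.
\item GRH means the Riemann Hypothesis for all unitary Hecke characters of the base field, including those of infinite order.
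\item Implied constants may depend on the abelian variety and on $\eps$. In proofs, the value of $\eps$ may change from line to line.
\end{itemize}

\section{Backgrounds and main results}

\subsection{The Lang--Trotter conjecture in the CM case}

For an abelian variety $A$ over a number field $k$, put
\[
\pi_{A,r}(x)=|\{\fp\text{ good and of degree one}:\ \N\fp\leqslant x,\ a_\fp(A)=r\}|.
\]
Let $E/\Q$ have CM by $K$, and let $r\neq0$. Lang and Trotter \cite{LT} predicted that
\begin{equation}\label{eq:LT}
\pi_{E,r}(x)\sim c_{E,r}\frac{\sqrt x}{\log x},\qquad
c_{E,r}=\frac1{2\pi}\lim_{M=j!\to\infty}\frac{M\,|G(M)_r|}{|G(M)|}.
\end{equation}
Here $G(M)=\Gal(K(E[M])/K)$, and the subscript selects the elements of trace $r$; see Jones \cite{Jo}. Wan and Xi \cite{WX} proved $\pi_{E,r}(x)\ll\sqrt x/\log x$. They also derived an asymptotic formula from the Hardy--Littlewood conjecture on quadratic polynomials, and conjectured that its constant is $c_{E,r}$; see also Ray \cite{Ra}.

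No case of \eqref{eq:LT} with $c_{E,r}>0$ is known, even under GRH. The closest results concern Gaussian primes $a^2+r^2\leqslant x$.
\begin{itemize}
\item Under GRH, Ankeny \cite{An} and Kubilius \cite{Ku} found such primes with $|r|\ll\log x$. Harman and Lewis \cite{HaL} reached $|r|\leqslant x^{0.119}$ unconditionally. These works sum over $r$.
\item The theorem of Fouvry and Iwaniec \cite{FI} gives the expected asymptotic for almost all $|r|\leqslant\sqrt x$. Merikoski \cite{Me} treated sparser sets of $r$. His formula in terms of zeros of Hecke $L$-functions applies to sets of size $x^{2/5+\eps}$ in the range $r\asymp\sqrt x$.
\item Gou, Wang and Xu \cite{GWX} treat primes $a^2+1$, assuming a ratios hypothesis in addition to GRH.
\end{itemize}
For the denser family $a^2+h$, Grimmelt, Merikoski, Pandey and Pascadi \cite{GMPP} obtain an unconditional asymptotic for almost all $h\leqslant x^{1/2-o(1)}$. Our first aim is to show that GRH alone gives \eqref{eq:LT} for almost all $r$ up to a power of $\log x$.

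\subsection{Abelian varieties of higher dimension}

The order $\sqrt x/\log x$, with a constant given by the Galois image, has also been conjectured for generic abelian varieties \cite{CDSS} and for products of two non-CM curves \cite{CJS}. Katz \cite{Ka} discusses the weaker principle that a trace should occur infinitely often unless a congruence forbids it. At the end of \cite{WX}, Wan and Xi raise the problem of products of two CM curves, and suggest sieve methods for the upper bound. Our second aim is to treat this problem. Both the order of magnitude and the nature of the constant turn out to change.

\subsection{Main results}

Curves and surfaces will be handled together.

\begin{definition}\label{def:norm}
We say that $A/k$ is \emph{of norm type of rank $n$} if $k$ contains a CM field $K$ of degree $2n$ and $a_\fp(A)=\sum_\Phi\psi_\Phi(\fp)$ at all good primes. Here $\Phi$ runs over the $2^n$ CM types of $K$, and the $\psi_\Phi$ are algebraic Hecke characters of $k$ such that
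\begin{enumerate}
\item[(i)] $\psi_\Phi((\xi))=(N_{k/K}\xi)^\Phi$ when $\xi\equiv1$ to a suitable modulus;
\item[(ii)] $\sigma\circ\psi_\Phi=\psi_{\sigma\Phi}$ for all $\sigma\in\Aut(\C)$;
\item[(iii)] every product $\prod_\Phi\psi_\Phi^{e_\Phi}$, $e_\Phi\in\Z$, of finite order is trivial.
\end{enumerate}
\end{definition}

By Lemma \ref{lm:examples} below, over a field of definition of their endomorphisms, CM elliptic curves have rank $1$. CM abelian surfaces have rank $2$, unless they are geometrically isogenous to a square. Every rank occurs.

The constants $\varpi_{A,r}\geqslant0$ in the following statements are finite sums of Euler products, defined in \eqref{eq:varpi}. Call $r\neq0$ \emph{admissible} if $\varpi_{A,r}>0$. For large $R$ there are $\gg R^{1-\eps}$ admissible integers $|r|\leqslant R$.

\begin{theorem}\label{thm:upper}
Let $A$ be of norm type of rank $n$. There is a constant $C_A$ such that, for every $r\neq0$ and all $x\geqslant x_0(A,r)$,
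\[
\pi_{A,r}(x)\leqslant C_A\,\varpi_{A,r}\sqrt x\,(\log x)^{n-2}+O(1).
\]
\end{theorem}

Our main result shows that this bound has the right order.

\begin{theorem}\label{thm:formula}
Let $A$ be of norm type of rank $n$, and assume GRH. Let $0<\eps<\frac12$, $\eta=\eps/(8n)$ and $1\leqslant R\leqslant x^{1/2-\eps}$. Then
\[
\pi_{A,r}(x)=\varpi_{A,r}\frac{\sqrt x}{\log x}\Big(\log\frac x{r^2}\Big)^{n-1}\big\{1+O\big((\log x)^{-\eta}\big)\big\}
\]
for all integers $0<|r|\leqslant R$ with at most $O(R^{1/2+\eps}\log^2x)$ exceptions.
\end{theorem}

\begin{corollary}\label{cor:curve}
Let $E/\Q$ have CM by $K$, and assume GRH for $K$. For $R\leqslant x^{1/2-\eps}$, the Lang--Trotter formula \eqref{eq:LT} holds, uniformly, for all but $O(R^{1/2+\eps}\log^2x)$ integers $0<|r|\leqslant R$. In particular, it holds for almost all $|r|\leqslant(\log x)^C$, for any fixed $C>4$.
\end{corollary}

Thus, under GRH, almost every $r$ with $c_{E,r}>0$ is the trace at more than $\exp(|r|^{1/4-\eps})$ primes.

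\begin{corollary}\label{cor:product}
Let $E_1,E_2$ over $\Q$ have CM by different fields $K_1,K_2$. Put $A=E_1\times E_2$ and $K=K_1K_2$.
\begin{enumerate}
\item[(i)] Unconditionally, $\pi_{A,r}(x)\ll_r\sqrt x$ for every $r\neq0$.
\item[(ii)] Assume GRH for $K$, and fix $C>4$. Then $\pi_{A,r}(x)\sim\frac14\varpi_{A/K,r}\sqrt x$ for almost all of the integers $|r|\leqslant(\log x)^C$ that are admissible for $A/K$.
\end{enumerate}
\end{corollary}

Our last result is unconditional. It shows that the Galois image cannot play, for surfaces, the role it has in \eqref{eq:LT}.

\begin{theorem}\label{thm:obstruction}
Let $k=\Q(\sqrt{-11},\sqrt{-43},w)$, where $w^3-5w-1=0$. There are elliptic curves $E_1,E_2$ over $\Q$, with CM by $\Q(\sqrt{-11})$ and $\Q(\sqrt{-43})$, such that $A=(E_1\times E_2)/k$ has the following properties.
\begin{enumerate}
\item[(i)] For every $M$, the group $\Gal(k(A[M])/k)$ has an element of trace $2$ modulo $M$.
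\item[(ii)] $\pi_{A,2}(x)=O(1)$.
\end{enumerate}
\end{theorem}

The proofs start by writing $a_\fp(A)$ as a rational multiple of $N_{F/\Q}(\Tr\alpha)$, where $\alpha$ is essentially a prime element of $K$. We then count such $\alpha$ with given $\rho=\Tr\alpha$ by the circle method in the variable $\rho$. The scheme is that of Hardy and Littlewood for the Goldbach exceptional set \cite{HL}. Here, however, the pointwise bound from GRH on the minor arcs saves nothing. We estimate all arcs with one denominator together, in the spirit of the mean square bounds of Tur\'an \cite{Tu} and Selberg \cite{Se}. The cost of one denominator is essentially independent of $R$, and only $O(\sqrt R)$ denominators are needed.

\section{Initial transformations}

\subsection{Abelian varieties of norm type}

\begin{lemma}\label{lm:examples}
Let $A/k$ have CM, with all endomorphisms defined over $k$. If $A$ is an elliptic curve, it is of norm type of rank $1$. If $A$ is a surface not geometrically isogenous to the square of an elliptic curve, it is of norm type of rank $2$. For every $n$, some abelian variety of dimension $2^{n-1}$ is of norm type of rank $n$.
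\end{lemma}

\begin{proof}
Let $(L,\Sigma)$ be the CM type of $A$, with reflex field $K\subset k\subset\C$. The main theorem of complex multiplication \cite[\S7]{ST} gives an $L^\times$-valued Hecke character $\psi$ of $k$ with $a_\fp(A)=\sum_{\iota:L\to\C}\iota\psi(\fp)$. The character $\iota\psi$ satisfies Definition \ref{def:norm}(i) for the CM type
\[
\Phi_\iota=\{\sigma|_K:\sigma\in\Aut(\C),\ \iota\in\sigma\Sigma\}.
\]
The map $\iota\mapsto\Phi_\iota$ commutes with $\Aut(\C)$. So (i) and (ii) hold whenever it is a bijection onto the CM types of $K$.

For a curve this is clear, and (iii) is vacuous. If $A$ is isogenous to $E_1\times E_2$ with different CM fields, then $K=K_1K_2$, and the $\Phi_\iota$ are the four types induced from $K_1$ and $K_2$. If $A$ is a simple surface, then $\Sigma$ is primitive, so the map is injective and $K$ is quartic. In both cases the products of finite order are the powers of $\psi_\Phi\psi_{\overline\Phi}/(\psi_{\Phi'}\psi_{\overline{\Phi'}})$. This character is trivial because $|\psi_\Phi(\fp)|^2=\N\fp$.

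For general $n$, take any CM field $K\subset\C$ of degree $2n$. Let $L$ be the \'etale algebra whose Galois set of embeddings is the set of CM types of $K$. It is a CM algebra of degree $2^n$. Let $\Sigma$ consist of the types containing the inclusion $K\subset\C$. The reflex field is $K$, and $\Phi_\iota=\iota$. Take $A$ of this type. The products of finite order form a finite group, so (iii) holds after a finite extension of $k$.
\end{proof}

\subsection{Frobenius traces as norms}

From now on $A$ is of norm type of rank $n$. For a multiple $m$ of $3$, put
\[
U=\{u\in O_K^\times:u\equiv1\pmod m\}.
\]
A root of unity congruent to $1$ modulo $3$ equals $1$. Hence $U$ is torsion-free, and $u/\bar u=1$ for $u\in U$. Thus $U\subset F$, and $u^\Phi=N_{F/\Q}u=1$. By Dirichlet's unit theorem, $u\mapsto(\log|u_j|)_j$ identifies $U$ with a full lattice in the hyperplane of vectors with sum zero.

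The case $m=3$ shows that there are Hecke characters $\lambda_\Phi$ of $K$ with $\lambda_\Phi((\alpha))=\alpha^\Phi$ for $\alpha\equiv1\pmod3$. The characters $\psi_\Phi/(\lambda_\Phi\circ N_{k/K})$ generate a finite group $\Theta$. The group
\[
\mathcal X=\{\text{Hecke characters $\omega$ of $K$}:\ \omega\circ N_{k/K}\in\Theta\}
\]
is also finite, since the norms from $k$ have finite index in the id\`ele class group of $K$. Take $m$ divisible by all conductors in $\Theta$ and $\mathcal X$, by the bad primes of $A$, by the discriminant of $K$, and by all primes up to $4n$.

Partition the degree one primes $\fp\nmid m$ of $k$ according to the values at $\fp$ of the characters in $\Theta$ and the ray class of $N_{k/K}\fp$ modulo $m$. We call the non-empty parts \emph{cells}. There are finitely many, and each has positive density.

\begin{lemma}\label{lm:cell}
For each cell there are a fractional ideal $\fa$ of $K$, an element $\zeta\in\fa$ with $\zeta\fa^{-1}$ prime to $m$, and $\kappa\in\Q^\times$, with the following property. Put $\Omega=\zeta+m\fa$. Every $\fp$ in the cell satisfies $N_{k/K}\fp=\alpha\fa^{-1}$ for some $\alpha\in\Omega$, unique modulo $U$, and
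\begin{equation}\label{eq:trace}
\N\fp=\kappa^2\N\alpha,\qquad a_\fp(A)=\kappa N_{F/\Q}(\Tr\alpha).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\fp_0$ in the cell. Given an embedding $\tau$ of $K$, choose $\Phi\ni\tau$, and form $\Phi'$ by replacing $\tau$ with $\bar\tau$. By (iii), the ratio $\omega_\tau=\psi_\Phi(\fp_0)/\psi_{\Phi'}(\fp_0)$ depends only on $\tau$. By (ii), $\sigma\omega_\tau=\omega_{\sigma\tau}$. Hence $\omega_\tau=\tau(\omega)$ for some $\omega\in K$, and $\omega\bar\omega=1$.

By Hilbert's Theorem 90, $\omega=\zeta/\bar\zeta$ with $\zeta\in K^\times$. Then $\kappa=\psi_\Phi(\fp_0)/\zeta^\Phi$ is independent of $\Phi$, and it is rational by (ii). Put $\fa=\zeta(N_{k/K}\fp_0)^{-1}$.

For $\fp$ in the cell, $N_{k/K}\fp=\gamma N_{k/K}\fp_0$ with $\gamma\equiv1\pmod m$ in the multiplicative sense. Then $\alpha=\gamma\zeta$ lies in $\Omega$, and
\[
\psi_\Phi(\fp)=\gamma^\Phi\psi_\Phi(\fp_0)=\kappa\alpha^\Phi.
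\]
Taking absolute values gives the first identity. Summing over $\Phi$ gives the second.
\end{proof}

Replacing $m$ by a multiple subdivides the cells, and one may keep $\fa$ and $\kappa$ in each part. So we may assume that every $\fa$ is composed of primes dividing $m$. We fix such an $m$.

For a given cell and $\alpha\in\Omega$, let $b(\alpha)$ be the number of $\fp$ in the cell with $N_{k/K}\fp=\alpha\fa^{-1}$. It is at most $[k:K]$ and is invariant under $U$. Put
\[
\fb=\Tr(m\fa),\qquad \cB=\Tr\Omega=\Tr\zeta+\fb,\qquad
P(\rho;x)=\sum_{\substack{\alpha\in\Omega,\ \Tr\alpha=\rho\\ \kappa^2\N\alpha\leqslant x}}b(\alpha).
\]
The group $U$ acts freely on the non-zero elements of $\cB$. Hence, for $r\neq0$,
\begin{equation}\label{eq:decomp}
\pi_{A,r}(x)=\sum_{\rm cells}\ \sum_{\substack{\rho\in\cB/U\\ \kappa N_{F/\Q}\rho=r}}P(\rho;x)+O(1).
\end{equation}
The error comes from the primes dividing $m$, and vanishes for all but $O(1)$ values of $r$. By the divisor bound, the inner sum has $O(|r|^\eps)$ terms.

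\subsection{Local densities and the constant}

Let $q\in O_F$ be non-zero and $\fq=qO_F$. Let $\Omega(q)$ be the set of classes $\alpha\in\Omega$ modulo $mq\fa$ with $\alpha\fa^{-1}$ prime to $q$. For a prime $v\nmid m$ of $F$ and $\rho\in\cB$, put
\[
\fS_v(\rho)=1+\frac{\chi_K(v)\,c_v(\rho)}{(\N v-1)(\N v-\chi_K(v))},\qquad
c_v(\rho)=\begin{cases}\N v-1,&v\mid\rho,\\-1,&v\nmid\rho.\end{cases}
\]

\begin{lemma}\label{lm:local}
For $\rho\in\cB$, the proportion of $\alpha\in\Omega(q)$ with $\Tr\alpha\equiv\rho\pmod{q\fb}$ equals
$\N\fq^{-1}\prod_{v\mid q,\,v\nmid m}\fS_v(\rho)$.
\end{lemma}

\begin{proof}
We work one prime at a time. At $v\mid m$ the coprimality condition is automatic, and the trace is uniformly distributed in $\cB$. At $v\nmid m$ the trace is surjective, and coprimality depends only on $\alpha$ modulo $v$. The ring $O_K/vO_K$ has $(\N v-1)(\N v-\chi_K(v))$ units. Among them, $\N v-1$ have trace zero, and $\N v-1-\chi_K(v)$ have a given non-zero trace. This gives the formula.
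\end{proof}

For $\rho\neq0$, the product $\fS(\rho)=\prod_{v\nmid m}\fS_v(\rho)$ converges absolutely. With $r=\kappa N_{F/\Q}\rho$, we have
\begin{equation}\label{eq:Ssize}
(\log\log(|r|+16))^{-n}\ll\fS(\rho)\ll(\log\log(|r|+16))^n.
\end{equation}
Let $d$ be the density of the cell, and let $V_U$ be the volume of $\{z\in(\C^\times)^n:\N z\leqslant1\}/U$. Put $\delta=d\kappa^2/V_U$, and write $\vol(\fb)$ for the covolume of $\fb$ in $\R^n$. We define
\begin{equation}\label{eq:varpi}
\varpi_{A,r}=\frac{2^{1-n}}{(n-1)!}\sum_{\rm cells}\frac{\delta\vol(\fb)}{|\kappa|}
\sum_{\substack{\rho\in\cB/U\\ \kappa N_{F/\Q}\rho=r}}\fS(\rho).
\end{equation}

Every $\rho\in\cB$ is congruent, to any modulus, to the trace of some $\alpha$ with $b(\alpha)>0$. This follows from Lemma \ref{lm:local} and the prime ideal theorem for ray classes of $k$, since $\mathcal X$ consists of ray class characters modulo $m$. Hence $\kappa N_{F/\Q}\rho$ is an integer, and it is admissible if non-zero. The coset $\cB$ has $\asymp R$ points with $\|\rho\|\leqslant(R/|\kappa|)^{1/n}$, and each non-zero norm is taken $O(R^\eps)$ times. This gives $\gg R^{1-\eps}$ admissible integers $|r|\leqslant R$, as claimed.

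We also need the Fourier expansion of $\fS$. Let $\fb^*$ be the dual lattice of $\fb$. The denominator of $\gamma\in F$ is the ideal $\fd(\gamma)=\{q\in O_F:q\gamma\in\fb^*\}$. For any non-zero $q\in\fd(\gamma)$, put
\[
G(\gamma)=\frac1{|\Omega(q)|}\sum_{\alpha\in\Omega(q)}\ue(\gamma\cdot\Tr\alpha),\qquad
\fS_D(\rho)=\sum_{\substack{\gamma\in F/\fb^*\\ \N\fd(\gamma)\leqslant D}}G(\gamma)\ue(-\gamma\cdot\rho).
\]
Expand the product in Lemma \ref{lm:local}, noting that $c_v$ is the sum of the non-trivial additive characters modulo $v$. We find that $G(\gamma)=0$ unless $\fd=\fd(\gamma)$ is squarefree and prime to $m$, and that $G(\gamma)\ll\N\fd^{-2+\eps}$. There are at most $\N\fd$ classes $\gamma$ with denominator $\fd$. Their total contribution to $\fS_D(\rho)$ is $O(\N(\fd,\rho)\N\fd^{-2+\eps})$, where $(\fd,\rho)$ is the greatest common divisor. Therefore
\begin{equation}\label{eq:tails}
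\sum_{\substack{\gamma\in F/\fb^*\\ \N\fd(\gamma)>D}}|G(\gamma)|^2\ll D^{-2+\eps},\qquad
\fS(\rho)-\fS_D(\rho)\ll\|\rho\|^\eps D^{-1+\eps}\quad(\rho\neq0).
\end{equation}

\section{Sieve methods and the upper bound for $\pi_{A,r}(x)$}

We prove Theorem \ref{thm:upper}. By \eqref{eq:decomp} and \eqref{eq:varpi}, it suffices to show that for fixed non-zero $\rho\in\cB$ and $x\geqslant x_0(\rho)$,
\begin{equation}\label{eq:sieve}
P(\rho;x)\ll\fS(\rho)\sqrt x\,(\log x)^{n-2},
\end{equation}
with an implied constant independent of $\rho$.

If $\Tr\alpha=\rho$, then $|\alpha_j|\geqslant|\rho_j|/2$. Split the range into boxes $B_j<|\alpha_j|\leqslant2B_j$, where the $B_j$ are powers of $2$, and put $X=\prod_jB_j^2\ll x$. Each value of $X$ arises from $O((\log x)^{n-1})$ boxes.

Given a box, choose $u\in U$ with $|u_j|B_j\asymp H:=X^{1/(2n)}$ for all $j$. Multiplication by $u$ preserves $\Omega$, $b$ and $\fS$. It maps the points to be counted into a set
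\[
\mathcal A=\{\alpha^*+t_1e_1+\dots+t_ne_n:\ t_j\in\Z,\ |t_j|\leqslant CH\},\qquad \Tr\alpha^*=u\rho.
\]
Here $e_1,\dots,e_n$ is a fixed basis of $m\fa\cap\ker\Tr$, and $C$ is a constant. We have $|\mathcal A|\ll1+\sqrt X$. So the boxes with $X\leqslant\sqrt x$ contribute $O(x^{1/3})$.

Let $X>\sqrt x$. For a rational prime $p\nmid m$, as $(t_j)$ runs over $(\Z/p\Z)^n$, the point $\alpha$ runs over the elements of $O_K/pO_K$ with trace $u\rho$. Let $g(p)$ be the proportion of non-units among them. The count in the proof of Lemma \ref{lm:local} gives $g(p)\leqslant2n/p\leqslant\frac12$ and
\[
1-g(p)=\prod_{v\mid p}\fS_v(\rho)\Big(1-\frac1{\N v}\Big)\Big(1-\frac{\chi_K(v)}{\N v}\Big).
\]
Extend $g$ multiplicatively. For squarefree $l\leqslant H$ prime to $m$, the number of $\alpha\in\mathcal A$ with $l\mid\N(\alpha\fa^{-1})$ is $g(l)|\mathcal A|+O(lH^{n-1})$.

The points we count have prime norm of size $\asymp X$. Selberg's upper bound sieve \cite[Chapter 6]{IK}, with level $H^{1/4}$, bounds their number by
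\[
\ll H^n\prod_{p<H^{1/8},\ p\nmid m}(1-g(p))+H^{n-1/4}\ll\fS(\rho)\frac{\sqrt X}{\log x}.
\]
The last step is Mertens' theorem for $K$. Summing over the boxes gives \eqref{eq:sieve}. \qed

\section{Asymptotic evaluation of primes with given relative trace}

Throughout this section we assume GRH and fix a cell. Let $Y$ be large, and suppose that
\[
1\leqslant Z\leqslant Y^{1/8},\qquad B_j\gg Y,\qquad X=\prod_jB_j^2\ll x.
\]
We use two systems of coordinates on $(\C^\times)^n$:
\[
z_j=B_j\exp(s_j+i\theta_j)=\tfrac12(\rho_j+iy_j).
\]
Let $V(z)$ be a smooth function of $s$ alone, supported in $\|s\|\leqslant1$, whose derivatives of each order $a\geqslant0$ are $O_a(Z^a)$. Put $\vartheta(\alpha)=b(\alpha)\log(\kappa^2\N\alpha)$ and
\[
f(\rho)=\sum_{\alpha\in\Omega,\ \Tr\alpha=\rho}\vartheta(\alpha)V(\alpha),\qquad
J(\rho)=4^{-n}\int_{\R^n}V\Big(\frac{\rho+iy}2\Big)\,dy.
\]

\begin{proposition}\label{prop:variance}
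With the above notation,
\[
\sum_{\rho\in\cB,\ 0<\|\rho\|\leqslant Y}\big|f(\rho)-\delta\vol(\fb)\fS(\rho)J(\rho)\big|^2
\ll Z^{2n}Y^{n/2+\eps}X\log^2x.
\]
\end{proposition}

\subsection{Consequences of GRH}

Let $q\in O_F$ be non-zero with $\N\fq\ll x$. For a function $\Psi$ on $\Omega(q)\times(\C^\times)^n$, define
\[
\Delta(\Psi)=\sum_{\substack{\alpha\in\Omega\\(\alpha\fa^{-1},q)=1}}\vartheta(\alpha)\Psi(\alpha,\alpha)
-\frac\delta{|\Omega(q)|}\sum_{\alpha\in\Omega(q)}\int_{\C^n}\Psi(\alpha,z)\,dz.
\]
The group $\Gamma=\{\gamma\in(O_K/mqO_K)^\times:\gamma\equiv1\pmod m\}$ acts simply transitively on $\Omega(q)$. Choosing a base point, we regard characters of $\Gamma$ as functions on $\Omega(q)$. Fix a smooth function $W$ on $\R^n$ that equals $1$ on $[-1,1]^n$ and is supported in $[-2,2]^n$.

\begin{lemma}\label{lm:GRH}
Let $\chi$ be a character of $\Gamma$, let $l,t\in\Z^n$, and put
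\[
\Psi(\alpha,z)=\chi(\alpha)\exp(il\cdot\theta+it\cdot s)\,W(s).
\]
Then $\Delta(\Psi)\ll\sqrt X\log(x+\|l\|+\|t\|)$.
\end{lemma}

\begin{proof}
Up to a constant of modulus one, the factor in front of $W$ is a unitary character of $\mathcal G=\Gamma\times(\C^\times)^n$. On $U$ it agrees with $\prod_j|z_j|^{it'_j}$ for some $t'\in\R^n$ with $t'\ll1$. Absorbing $\exp(it'\cdot s)$ into $W$, we may suppose that the character is trivial on $U$.

Fourier expansion along the unit lattice gives
\[
\sum_{u\in U}W(s+\log|u|)=\sum_\nu\ue(\nu\cdot s)\,W_\nu(s_1+\dots+s_n),
\]
where $\nu$ runs over the dual lattice in the hyperplane. The $W_\nu$ are supported in a fixed interval, and their $C^2$-norms decay faster than any power of $\|\nu\|$. Grouping the sum and the integral in $\Delta(\Psi)$ into $U$-orbits, we are reduced to functions $\omega\cdot w(\kappa^2\N z/X)$ on $\mathcal G/U$. Here $\omega$ is a unitary character of $\mathcal G/U$, and $w$ is supported in a fixed compact subset of $(0,\infty)$.

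The character $\omega$ extends to a Hecke character of $K$ modulo $mq$. We detect the cell by the characters in $\Theta$ and the ray class characters of $K$ modulo $m$. This produces $O(1)$ sums over the primes of $k$, each twisted by a Hecke character $\omega'$. Its analytic conductor $\mathfrak C$ satisfies $\log(2\mathfrak C)\ll\log(x+\|l\|+\|t\|+\|\nu\|)$.

Under GRH, the explicit formula and the local count of zeros \cite[Chapter 5]{IK} give
\[
\sum_{\fn}\Lambda(\fn)\omega'(\fn)w(\N\fn/X)=\text{polar term}+O\big(\|w\|_{C^2}\sqrt X\log(2\mathfrak C)\big)
\]
for primitive $\omega'$. Prime powers, primes of higher degree and primes dividing $mq$ contribute $O(\|w\|_\infty(\sqrt X+\log x))$.

A polar term occurs only if $\omega'=\N^{it_0}$ for some real $t_0$. Since $\mathcal X$ consists of ray class characters modulo $m$, this forces $\omega=\N^{it_0}$ on $\mathcal G$. In that case the main term is the integral of the weight against $d$ times Lebesgue measure in the variable $\N\fp$. By the definition of $\delta$, it equals the corresponding integral in $\Delta(\Psi)$. For every other $\omega$ there is no polar term, and the integral vanishes. Summing over $\nu$ proves the lemma.
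\end{proof}

\subsection{All arcs with one denominator}

For $\xi,\beta\in\R^n$ and $\gamma\in F$, put
\[
S(\xi)=\sum_{\rho\in\cB}W\Big(\frac\rho Y\Big)f(\rho)\ue(\xi\cdot\rho),\qquad
I(\beta)=\delta\int_{\R^n}W\Big(\frac\rho Y\Big)J(\rho)\ue(\beta\cdot\rho)\,d\rho,
\]
\[
\cE(\gamma,\beta)=S(\gamma+\beta)-G(\gamma)I(\beta).
\]
Note that $|\cE(\gamma,\beta)|$ depends on $\gamma$ only modulo $\fb^*$. The next lemma is the key estimate.

\begin{lemma}\label{lm:arcs}
Fix $C\geqslant1$. Let $q\in O_F$ with $0<\|q\|\leqslant\sqrt Y$, and put $T_j=CZ\sqrt Y/|q_j|$. Then
\[
\sum_{\gamma\in q^{-1}\fb^*/\fb^*}\ \int_{|\beta_j|\leqslant T_j/Y}|\cE(\gamma,\beta)|^2\,d\beta\ll Z^{2n}Y^\eps X\log^2x.
\]
\end{lemma}

\begin{proof}
We have $Z\leqslant T_j\leqslant x^{O(1)}$ and
\begin{equation}\label{eq:volume}
\N\fq\prod_jT_j=(CZ)^nY^{n/2}.
\end{equation}
Fix representatives $\gamma$. By duality, it suffices to bound $\sum_\gamma\int c(\gamma,\beta)\cE(\gamma,\beta)\,d\beta$ for $c$ supported in the given range with $\sum_\gamma\int|c|^2\,d\beta=1$. For $a\in\cB/q\fb$ and $\rho\in\R^n$, put
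\[
h(a,\rho)=\sum_\gamma\int c(\gamma,\beta)\,\ue(\gamma\cdot a+\beta\cdot\rho)\,d\beta,
\]
and set
\[
\Psi(\alpha,z)=h(\Tr\alpha,z+\bar z)\,W\Big(\frac{z+\bar z}Y\Big)V(z).
\]
The expression to be bounded equals $\Delta(\Psi)$ plus the terms with $\alpha\fa^{-1}$ dividing $q$. By Cauchy's inequality and \eqref{eq:volume}, $h\ll Z^{n/2}$. Each ideal arises from $O(1)$ points of the support of $V$. So the extra terms are $O(Z^n\log x)$.

We first bound derivatives of $\Psi$ in $L^2$. By orthogonality in $a$ and Plancherel's formula in $\rho$, for each fixed multi-index $e$,
\[
\frac1{\N\fq}\sum_{a\in\cB/q\fb}\int_{\R^n}|\partial_\rho^eh(a,\rho)|^2\,d\rho\ll\prod_j(T_j/Y)^{2e_j}.
\]
By Lemma \ref{lm:local}, the same holds for the average over $a=\Tr\alpha$, $\alpha\in\Omega(q)$, with an extra factor $Y^\eps$. Put
\[
L_j=\frac{T_jB_j}Y\gg1,\qquad
\mathcal D=\prod_j\big(1+T_j^{-1}\partial_{s_j}\big)\big(1+L_j^{-1}\partial_{\theta_j}\big).
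\]
On functions of $\rho$ alone we have
\[
\partial_{s_j}=\rho_j\partial_{\rho_j},\qquad
\partial_{\theta_j}=-y_j\partial_{\rho_j},\qquad
\partial_{s_j}\partial_{\theta_j}=-y_j\partial_{\rho_j}-y_j\rho_j\partial_{\rho_j}^2.
\]
On the support of $\Psi$ we have $\rho_j\ll Y$ and $y_j\ll B_j$. Moreover, $V$ is independent of $\theta$, and $Z\leqslant T_j$. Hence
\[
\mathcal D\Psi\ll\sum_{e\in\{0,1,2\}^n}\prod_j(Y/T_j)^{e_j}\,|\partial_\rho^eh|.
\]
On the same support $ds\,d\theta\asymp X^{-1}d\rho\,dy$, and $y$ ranges over a set of volume $O(\sqrt X)$. Therefore
\begin{equation}\label{eq:sobolev}
\frac1{|\Omega(q)|}\sum_{\alpha\in\Omega(q)}\iint|\mathcal D\Psi|^2\,ds\,d\theta\ll Y^\eps X^{-1/2}.
\end{equation}

Now expand $\Psi$ in characters of $\Gamma$ and in a Fourier series of period $2\pi$ in each $s_j$ and $\theta_j$. Since $\Psi$ is supported in $\|s\|\leqslant1$, we get
\[
\Psi=\sum_{\chi,l,t}\widehat\Psi(\chi,l,t)\,\chi(\alpha)\exp(il\cdot\theta+it\cdot s)\,W(s).
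\]
The operator $\mathcal D$ multiplies $|\widehat\Psi|^2$ by $\mu(l,t)=\prod_j(1+t_j^2/T_j^2)(1+l_j^2/L_j^2)$. There are at most $\N\fq^2$ characters $\chi$, so \eqref{eq:volume} gives
\[
\sum_{\chi,l,t}\frac{\log^2(x+\|l\|+\|t\|)}{\mu(l,t)}
\ll\N\fq^2\prod_jT_jL_j\cdot\log^2x\ll Z^{2n}\sqrt X\log^2x.
\]
By Cauchy's inequality, Parseval's identity and \eqref{eq:sobolev},
\[
\sum_{\chi,l,t}|\widehat\Psi(\chi,l,t)|\log(x+\|l\|+\|t\|)\ll Z^nY^\eps\log x.
\]
Lemma \ref{lm:GRH} now gives $\Delta(\Psi)\ll Z^nY^\eps\sqrt X\log x$, as required.
\end{proof}

\subsection{Concluding Proposition \ref{prop:variance}}

The derivatives of $J$ of order $a$ are $O_a(\sqrt X(Z/Y)^a)$. Hence, for every fixed $a$,
\begin{equation}\label{eq:I}
I(\beta)\ll_a\sqrt X\,Y^n\Big(1+\frac{Y\|\beta\|}Z\Big)^{-a},\qquad \int_{\R^n}|I(\beta)|^2\,d\beta\ll XY^n.
\end{equation}
Take $D=Y^{n/4}$. By Poisson summation,
\[
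S^\sharp(\xi):=\sum_{\substack{\gamma\in F\\ \N\fd(\gamma)\leqslant D}}G(\gamma)I(\xi-\gamma)
=\delta\vol(\fb)\sum_{\rho\in\cB}W\Big(\frac\rho Y\Big)\fS_D(\rho)J(\rho)\ue(\xi\cdot\rho).
\]
By \eqref{eq:tails}, replacing $\fS$ with $\fS_D$ in the proposition costs $O(XY^{n/2+\eps})$. By Parseval's identity, it then suffices to prove
\begin{equation}\label{eq:circle}
\int_{\R^n/\fb^*}|S(\xi)-S^\sharp(\xi)|^2\,d\xi\ll Z^{2n}Y^{n/2+\eps}X\log^2x.
\end{equation}

Apply Minkowski's convex body theorem to $O_F\oplus\fb^*$. There is a constant $C\geqslant1$ such that every $\xi$ admits a non-zero pair $(q,\lambda)$ in this lattice with
\[
|q_j|\leqslant\sqrt Y,\qquad|q_j\xi_j-\lambda_j|\leqslant C/\sqrt Y\qquad(1\leqslant j\leqslant n).
\]
As $Y$ is large, $q\neq0$. For each $\xi$ in a fundamental domain, take the first such pair in a fixed enumeration. Put $\gamma=\lambda/q$ and $\beta=\xi-\gamma$, so that $|\beta_j|\leqslant T_j/Y$. The map $\xi\mapsto(q,\gamma\bmod\fb^*,\beta)$ is injective and piecewise a translation. We have
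\[
S(\xi)-S^\sharp(\xi)=\cE(\gamma,\beta)+\mathbf 1_{\N\fd(\gamma)>D}\,G(\gamma)I(\beta)
-\sum_{\substack{\gamma'\neq\gamma\\ \N\fd(\gamma')\leqslant D}}G(\gamma')I(\xi-\gamma').
\]

There are $O(Y^{n/2})$ choices of $q$. So the first term contributes $O(Z^{2n}Y^{n/2+\eps}X\log^2x)$ to \eqref{eq:circle}, by Lemma \ref{lm:arcs}. The second contributes $O(D^{-2+\eps}XY^n)$, by \eqref{eq:tails} and \eqref{eq:I}, which is acceptable.

In the third term, $q\gamma'-\lambda$ is a non-zero element of $\fd(\gamma')^{-1}\fb^*$. Hence $|q_j\gamma'_j-\lambda_j|\gg D^{-1/n}=Y^{-1/4}$ for some $j$, and so $\|\xi-\gamma'\|\gg Y^{-3/4}$. Every unit cube contains $O(D^2)$ of the points $\gamma'$. Since $Z\leqslant Y^{1/8}$, the bound \eqref{eq:I} with large $a$ shows that the third term is $O(\sqrt X)$. This proves \eqref{eq:circle}. \qed

\section{From Proposition \ref{prop:variance} to Lang--Trotter}

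We prove Theorem \ref{thm:formula}; in this section $\eps$ is the number fixed there. The integers $|r|\leqslant2\log^2x$ may be counted as exceptions. By dyadic subdivision it suffices to treat $R/2<|r|\leqslant R$, where $\log^2x\leqslant R\leqslant x^{1/2-\eps}$.

Fix a cell. Every $U$-orbit in \eqref{eq:decomp} for these $r$ has a representative with $|\rho_j|\asymp R^{1/n}$ for all $j$. Let $\mathcal R$ be a set of such representatives. Choose $Y\asymp R^{1/n}$ with $Y\geqslant R^{1/n}$ and $\|\rho\|\leqslant Y$ on $\mathcal R$. Put $Z=R^\eta$, so that $Z\leqslant Y^{1/8}$ and $Z^{2n+2}\leqslant R^{\eps/2}$.

\subsection{Removing the weights}

Take smooth functions $w_\pm$ on $[0,\infty)$ with $w_\pm^{(a)}\ll_aZ^a$ and
\[
\mathbf 1_{[0,1-1/Z]}\leqslant w_-\leqslant\mathbf 1_{[0,1]}\leqslant w_+\leqslant\mathbf 1_{[0,1+1/Z]}.
\]
Writing $\mathcal N(y)=\kappa^2\N((\rho+iy)/2)$, put
\[
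P_\pm(\rho)=\sum_{\substack{\alpha\in\Omega\\ \Tr\alpha=\rho}}b(\alpha)w_\pm\Big(\frac{\kappa^2\N\alpha}x\Big),\qquad
J_\pm(\rho)=4^{-n}\int_{\R^n}\frac{w_\pm(\mathcal N(y)/x)}{\log\mathcal N(y)}\,dy.
\]
Then $P_-(\rho)\leqslant P(\rho;x)\leqslant P_+(\rho)$.

Insert a smooth dyadic partition of unity $\prod_j\phi(|z_j|/B_j)$, with $\phi$ supported in $[\frac12,2]$. For $\rho\in\mathcal R$, only boxes with $B_j\gg Y$ and $X\ll x$ contribute. For each of them the function
\[
V(z)=\frac{\log X}{\log(\kappa^2\N z)}\,w_\pm\Big(\frac{\kappa^2\N z}x\Big)\prod_j\phi\Big(\frac{|z_j|}{B_j}\Big)
\]
satisfies the hypotheses of Proposition \ref{prop:variance}. The sum of $\sqrt X/\log X$ over the boxes is $O(\sqrt x(\log x)^{n-2})$. So the triangle inequality in $\ell^2$ gives
\[
\sum_{\rho\in\mathcal R}\big|P_\pm(\rho)-\delta\vol(\fb)\fS(\rho)J_\pm(\rho)\big|^2\ll Z^{2n}R^{1/2+\eps/2}\,x(\log x)^{2n-2}.
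\]
Hence, for all but $O(R^{1/2+\eps}\log^2x)$ elements $\rho\in\mathcal R$, and for both signs,
\begin{equation}\label{eq:good}
\big|P_\pm(\rho)-\delta\vol(\fb)\fS(\rho)J_\pm(\rho)\big|\leqslant Z^{-1}\sqrt x\,(\log x)^{n-2}.
\end{equation}

\subsection{The singular integral}

Let $\mathcal V_n(t)$ be the volume of $\{y\in\R^n:\prod_j(1+y_j^2)\leqslant t^2\}$. We have $\mathcal V_1(t)=2t+O(1)$ and $\mathcal V_n(t)=\int_\R\mathcal V_{n-1}(t/\sqrt{1+y^2})\,dy$. By induction,
\[
\mathcal V_n(t)=\frac{2^n}{(n-1)!}\,t(\log t)^{n-1}+O\big(t(\log2t)^{n-2}\big)\qquad(t\geqslant1).
\]
Rescaling $y_j$ by $|\rho_j|$, we see that $\{y:\mathcal N(y)\leqslant x'\}$ has volume $|r/\kappa|\,\mathcal V_n(2^n\sqrt{x'}/|r|)$. Since $\log(x/r^2)\gg\log x$, partial summation gives
\[
J_\pm(\rho)=\frac{2^{1-n}}{(n-1)!\,|\kappa|}\frac{\sqrt x}{\log x}\Big(\log\frac x{r^2}\Big)^{n-1}\Big\{1+O\Big(\frac1Z+\frac1{\log x}\Big)\Big\}.
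\]
By \eqref{eq:Ssize}, $\fS(\rho)\gg Z^{-1/2}$. Thus the right side of \eqref{eq:good} is a relative error $O(Z^{-1/2})$, and $Z^{-1/2}\leqslant(\log x)^{-\eta}$.

Call $r$ exceptional if \eqref{eq:good} fails for some $\rho$ in \eqref{eq:decomp}, or if $r$ is the trace at a prime dividing $m$. Each $\rho$ determines $r$, so there are $O(R^{1/2+\eps}\log^2x)$ exceptions. For every other $r$, summing over $\rho$ and the cells gives the asserted formula with the constant \eqref{eq:varpi}. \qed

\section{Further interpretations of the constant}

\subsection{Proofs of the corollaries}

Let $E/\Q$ have CM by $K$. Inert primes have trace zero, so $\pi_{E,r}(x)=\frac12\pi_{E/K,r}(x)+O(1)$ for $r\neq0$. The error vanishes for all but finitely many $r$. Corollary \ref{cor:curve} therefore follows from Theorem \ref{thm:formula} and the next lemma.

\begin{lemma}
For $r\neq0$ we have $c_{E,r}=\frac12\varpi_{E/K,r}$.
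\end{lemma}

\begin{proof}
Here $k=K$, $n=1$, $U=\{1\}$ and $V_U=\pi$. So \eqref{eq:varpi} reads
\[
\pi\varpi_{E/K,r}=\sum_{{\rm cells}:\ r\in\kappa\cB}d\,|\kappa|\vol(\fb)\,\fS(r/\kappa).
\]
By Chebotarev's theorem, $|G(M)_r|/|G(M)|$ is the density of the primes of $K$ with $a_\fp\equiv r\pmod M$. Within a cell, $\alpha$ is equidistributed in each $\Omega(q)$, by the prime ideal theorem for ray classes. For $M$ sufficiently divisible, apply Lemma \ref{lm:local} with $q=M/(|\kappa|\vol(\fb))$. This gives
\[
\frac{M\,|G(M)_r|}{|G(M)|}=\sum_{{\rm cells}:\ r\in\kappa\cB}d\,|\kappa|\vol(\fb)\prod_{p\mid M,\ p\nmid m}\fS_p(r/\kappa).
\]
Now let $M=j!\to\infty$.
\end{proof}

For Corollary \ref{cor:product}, a good prime that does not split completely in $K$ is inert in $K_1$ or $K_2$. One of the two traces then vanishes. Hence
\[
\pi_{A,r}(x)=\tfrac14\pi_{A/K,r}(x)+O\big(\pi_{E_1,r}(x)+\pi_{E_2,r}(x)+1\big).
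\]
Part (i) follows from Theorem \ref{thm:upper}. For part (ii), GRH for $K$ implies GRH for $K_1$ and $K_2$, by the factorization of $L$-functions under base change. Apply Theorem \ref{thm:formula} to $A/K$ and to both curves. By \eqref{eq:Ssize}, outside the exceptional sets the error above is $O(\sqrt x\log\log x/\log x)$, while $\varpi_{A/K,r}\gg(\log\log x)^{-2}$ for admissible $r$. With $R=(\log x)^C$, there are $O(R^{1/2+2/C+\eps})$ exceptions among $\gg R^{1-\eps}$ admissible integers. \qed

\subsection{A class group obstruction}

We prove Theorem \ref{thm:obstruction}. Put $K_1=\Q(\sqrt{-11})$, $K_2=\Q(\sqrt{-43})$ and $K=K_1K_2$, so that $F=\Q(\sqrt{473})$. The cubic $T^3-5T-1$ has squarefree discriminant $473$. Its splitting field has group $S_3$ and is unramified over $F$. Thus $k/K$ is an unramified cyclic cubic extension.

Take the CM curves of conductors $11^2$ and $43^2$. Since $4\cdot23=9^2+11=7^2+43$, their traces at $23$ are $\pm9$ and $\pm7$. Twisting by $-1$ changes these signs. So we may choose $E_1,E_2$ with good reduction at $23$ and
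\[
a_{23}(E_1)=9,\qquad a_{23}(E_2)=-7.
\]

Let $\psi_i$ be the Hecke character of $E_i/K_i$. For an integral ideal $\fn$ of $K$ prime to the conductors, put
\[
\pi_i(\fn)=\psi_i(N_{K/K_i}\fn),\qquad t(\fn)=\Tr_{K_1/\Q}\pi_1(\fn)+\Tr_{K_2/\Q}\pi_2(\fn).
\]
Then $\pi_i(\fn)$ generates $N_{K/K_i}\fn$, and $t(\fp)$ is the Frobenius trace of $E_1\times E_2$ at a prime $\fp$ of $K$. The element $\zeta=\pi_1(\fn)+\pi_2(\fn)$ lies in $\fn$. Using $|\pi_1(\fn)|^2=|\pi_2(\fn)|^2=\N\fn$, we find
\begin{equation}\label{eq:zeta}
N_{K/K_i}\zeta=t(\fn)\pi_i(\fn),\qquad N_{K/\Q}\zeta=t(\fn)^2\,\N\fn.
\end{equation}

\smallskip\noindent\emph{Proof of {\rm(ii)}.}
Suppose $t(\fn)=2$. By \eqref{eq:zeta}, $(\zeta)=\fn\fr$ with $\N\fr=4$. Since $2$ is inert in $K_1$, the ideal $\fr$ is prime with residue field $\mathbb F_4$. The cubic reduces to $T^3+T+1$, which is irreducible over $\mathbb F_4$. So $\fr$ has non-trivial Artin symbol in $k/K$. Principal ideals have trivial symbol, hence $\fn$ has non-trivial symbol. But a degree one prime of $k$ lies over a prime of $K$ that splits in $k$, and it has the same trace. This proves (ii).

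\smallskip\noindent\emph{Proof of {\rm(i)}.}
We may assume that $M$ is divisible by the conductors of $E_1$ and $E_2$. Let $M'$ be its part prime to $23$. Take a prime $\fp\mid23$ of $K$. Then $t(\fp)=2$, and $(\zeta)=\fp\fr$ as above. Choose $j\in\Z$ such that
\[
\alpha=\zeta+2jM'\sqrt{-11}
\]
is prime to $23$; at most four classes of $j$ modulo $23$ are excluded. Since $\fr\mid2$, we have $\alpha/\zeta\equiv1\pmod{M'}$. The ideal $\fn=(\alpha/\zeta)\fp=\alpha\fr^{-1}$ is integral and prime to $M$. By \eqref{eq:zeta}, $\pi_i(\fn)=\frac12N_{K/K_i}\alpha$. Therefore
\[
t(\fn)=\tfrac12N_{F/\Q}(\Tr\alpha)=\tfrac12N_{F/\Q}(\Tr\zeta)=2.
\]
The Artin symbol of $\fn$ acts on $E_i[M]$ by $\pi_i(\fn)$. So $\Gal(K(A[M])/K)$ has an element of trace $2$.

It remains to show that $k\cap K(A[M])=K$. Let $\sigma_i$ generate $\Gal(K/K_i)$. The extension $K(E_i[M])/K_i$ is abelian. Hence $(1-\sigma_1)(1-\sigma_2)$, acting by conjugation, annihilates $\Gal(K(A[M])/K)$. On $\Gal(k/K)\simeq\Z/3\Z$ each $\sigma_i$ acts by $-1$, because it is non-trivial on $F$. There the same operator acts by $4$, which is the identity. So $k\not\subset K(A[M])$. As $[k:K]=3$, the claim follows. \qed

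\section{Some perspectives}

Theorems \ref{thm:upper} and \ref{thm:formula} suggest the following form of the Lang--Trotter conjecture.

\begin{conjecture}
If $A$ is of norm type of rank $n$ and $r$ is a fixed admissible integer, then $\pi_{A,r}(x)\sim\varpi_{A,r}\sqrt x\,(\log x)^{n-2}$.
\end{conjecture}

This remains open in every case. For bounded $Y$, the error in Proposition \ref{prop:variance} exceeds the main term by a factor $\log x$, so our method cannot reach a fixed $r$. The hypothesis of Theorem \ref{thm:formula} is also unproved. Liu's recent work on the Riemann Hypothesis for CM fields \cite{Li} does not cover the characters with angular dependence used in Lemma \ref{lm:GRH}. Finally, the trace on a general CM abelian threefold does not factor as in \eqref{eq:trace}, and we do not know how to prove even $\pi_{A,r}(x)\ll x^{1/2+\eps}$ there.

\end{document}
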